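\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Curvature normals of constant length]{A short proof of the structure theorem for submanifolds with curvature normals of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casta\~neda-Montoya, Lobos and
Olmos on the local structure of Euclidean submanifolds whose curvature
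normals have constant length. The original proof determines the factors
of a generating hypersurface by means of the isoparametric rank theorem,
Thorbergsson's theorem and a study of orbits of $s$-representations.
We read the factors off the Codazzi equation. Each curvature normal lies
on a certain sphere or on a tangent hyperplane of it, and a line meets a
sphere at most twice. The conclusion is obtained at every point, regular
or not. We also recover the results on curvature normals with constant
inner products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim is to give an elementary proof of the local structure theorem for
Euclidean submanifolds $M$ with curvature normals of constant length.
Curvature normals are taken with respect to $\nu_0M$, the flat part of the
normal bundle, whose dimension is the rank of $M$.

This class was studied by Di Scala and Olmos \cite{DO}, who extended the
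rank theorem for homogeneous submanifolds \cite{O}. They showed that its
complete, full and irreducible members of higher rank have constant
principal curvatures, and that completeness cannot be omitted. Earlier,
N\"olker \cite{No} had treated flat normal bundles with all lengths equal.
The local problem was solved recently by Casta\~neda-Montoya, Lobos and
Olmos \cite{CLO}. Their main theorem is the following, in a slightly
stronger form. The terminology is fixed in Section~\ref{sec:prel}.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{CLO}}]\label{thm:A}
Let $M$ be a locally irreducible Euclidean submanifold with curvature
normals $\eta_1,\dots,\eta_g$ of constant length, $g\geq2$, and
eigendistributions $E_1,\dots,E_g$. Suppose that no open subset of $M$ has
constant principal curvatures. Then one curvature normal $\eta_k$ is
strictly longer than the others, it is parallel on no open subset, and
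\[
\ip{\eta_i}{\eta_k}=\|\eta_i\|^2>0\qquad\text{for all } i\neq k.
\]
Moreover, the following statements hold near every point $p\in M$.
\begin{enumerate}
\item $E_k$ is an autoparallel line field. Let $X$ be a unit section of it,
and let $\gamma_x$ be the integral curve of $X$ with $\gamma_x(0)=x$.
\item $E_k^\perp$ is involutive. Its leaf $N$ through $p$ is the
\emph{generating hypersurface}.
\item For small $t$, the formula $\xi^t_x=\gamma_x(t)-x$ defines a parallel
normal field on $N$, and $N_{\xi^t}=\{x+\xi^t_x:x\in N\}$ is the leaf of
$E_k^\perp$ through $\gamma_p(t)$.
\item The parallel manifolds $N_{\xi^t}$, $|t|<\epsilon$, fill a
neighborhood of $p$ in $M$.
\item $\nu_0N=\mathbb RX|_N\oplus(\nu_0M)|_N$.
\item The $\nu_0N$-eigendistributions of $N$ are the $E_i|_N$, $i\neq k$.
The component in $(\nu_0M)|_N$ of the curvature normal of $E_i|_N$ is
$\eta_i|_N$.
\item Relative to $(\nu_0M)|_N$, each curvature normal of $N$ has constant
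length.
\item $\eta_k|_N$ is a non-zero parallel normal field of $N$ whose shape
operator has constant eigenvalues.
\item $N$ lies on a sphere.
\item $N$ is the extrinsic product of leaves $N_i$ of $E_i|_N$, $i\neq k$,
and these are precisely its irreducible extrinsic factors. Each $N_i$ has
$TN_i$ as its only $\nu_0N_i$-eigendistribution.
\end{enumerate}
\end{theorem}

In \cite{CLO}, $M$ is full, $p$ belongs to an open dense set of regular
points, and $\eta_k$ is a longest non-parallel curvature normal. By the
first assertion of the theorem, that is the same $\eta_k$ as ours.

Following \cite{CLO}, we call a spherical curve with affine span $\mathbb A$
\emph{admissible} if it has a parallel normal field $\zeta\neq0$ in
$\mathbb A\times\mathbb R$ such that the component of its curvature vector
orthogonal to $\zeta$ has constant length.

\begin{theorem}[{\cite[Theorem 1.2]{CLO}}]\label{thm:B}
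In Theorem~\ref{thm:A}, regard the factor $N_i$ as a submanifold of its
affine span $\mathbb A_i$. Then $N_i$ lies on a sphere of $\mathbb A_i$.
Let $\vec r$ be the position vector from the centre of this sphere.
\begin{enumerate}[(A)]
\item If $\dim N_i\geq2$, then $\nu_0N_i=\mathbb R\vec r$. Thus $N_i$ has
rank one and curvature normal $-\vec r/\|\vec r\|^2$.
\item If $\dim N_i=1$, then $N_i$ is admissible.
\end{enumerate}
\end{theorem}

Let us compare the two proofs. Both start from the longest non-parallel
curvature normal $\eta_k$, an idea which, like parts (1) and (2), goes back
to \cite{O,DO}. From \cite{CLO} we take the description of $M$ by parallel
manifolds and two further ideas. One is the alternative that
$\ip{\eta_i}{\eta_k}$ equals $0$ or $\|\eta_i\|^2$. The other is to exclude
collinear triples of curvature normals. In \cite{CLO} both are derived from
the tube formula and the explicit solutions of a degenerate differential
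equation. The isoparametric rank theorem is then applied twice, to show that
an irreducible factor of $N$ with several curvature normals would have
constant principal curvatures and higher rank. Finally, an appendix based on
Thorbergsson's theorem, Weyl chambers and slice representations produces a
collinear triple in any such factor.

Here the alternative is an immediate consequence of a Riccati equation. We
read it as saying that $\eta_i$ lies on the hyperplane $\eta_k^\perp$ or on
the sphere with diameter $[0,\eta_k]$. One differentiation then shows that a
collinear triple must lie in the hyperplane. By the Codazzi equation, a
connection coefficient linking three eigendistributions vanishes unless
their curvature normals are collinear. This is a familiar device for flat
normal bundles; see, for example, \cite{DT,DOV}. It follows that the
eigendistributions belonging to the hyperplane split off from $M$, so that
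there are none, and that the others are parallel on $N$.

No theory of isoparametric submanifolds is therefore applied to $N$ or to
its factors. The isoparametric rank theorem serves only to turn the
hypothesis on the principal curvatures of $M$ into the existence of a
non-parallel curvature normal, as it also does in \cite[Remark 2.1]{CLO}.
From then on we use only the fundamental equations and Moore's lemma.

The Riccati equation also replaces the trigonometric calculations of
\cite[Section 4]{CLO} in the proof of the following two results.

\begin{theorem}[{\cite[Theorem 1.3]{CLO}}]\label{thm:C}
Let $M$ be a full, locally irreducible Euclidean submanifold of dimension
and rank at least $2$, no open subset of which has constant principal
curvatures. If all the functions $\ip{\eta_i}{\eta_j}$ are constant, then
$g=2$ and one of $E_1,E_2$ is an autoparallel line field.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{CLO}}]\label{cor:D}
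Let $M$ be a locally irreducible, non-isoparametric Euclidean submanifold of
dimension at least $2$, with flat normal bundle and algebraically constant
second fundamental form. Then $g=2$, one of $E_1,E_2$ is an autoparallel
line field, and the sectional curvature of $M$ is a positive constant.
\end{corollary}

Section~\ref{sec:prel} collects the standard material that we need. The core
of the argument is in Section~\ref{sec:structure}, and
Section~\ref{sec:inner} treats constant inner products. The results above
are deduced in Section~\ref{sec:proof}. For examples we refer to
\cite[Section 6]{CLO}.

\section{Preliminaries}\label{sec:prel}

Submanifolds $M\subset\mathbb R^m$ are smooth and, since the questions are
local, contractible. Open subsets are understood to be non-empty. We write
$\alpha$, $A$ and $\nabla^\perp$ for the second fundamental form, the shape
operator and the normal connection. We call $M$ \emph{locally irreducible}
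if no open subset of it is an extrinsic product of submanifolds of positive
dimension. It has \emph{constant principal curvatures} if $A_{\xi(t)}$ has
constant eigenvalues for every parallel normal field $\xi(t)$ along a curve.

The fibre of $\nu_0M$ at $x$ consists of the values at $x$ of the parallel
normal fields defined near $x$. By the Ricci equation, the operators
$A_\xi$, $\xi\in\nu_0M$, commute with all shape operators. Their common
eigenspaces therefore give an orthogonal decomposition
$TM=E_1\oplus\dots\oplus E_g$ with
\begin{equation}\label{eq:adapted}
A_\xi|_{E_i}=\ip{\xi}{\eta_i}\Id\quad(\xi\in\nu_0M),
\qquad \alpha(E_i,E_j)=0\quad(i\neq j).
\end{equation}
The \emph{curvature normals} $\eta_i\in\nu_0M$ are pairwise distinct at each
point. As in \cite[Definition 1]{CLO}, it is part of our hypotheses that
$\dim\nu_0M$, $g$ and the $\dim E_i$ are constant. Then the $E_i$ and
$\eta_i$ are smooth, and $\nu_0M$ has a parallel frame. The notation
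$Y\in E_i$ is also used for local sections.

\subsection{Two quoted results}

\begin{lemma}[Moore \cite{Mo}]\label{lem:moore}
Let $TM=D_1\oplus\dots\oplus D_s$ be an orthogonal decomposition into
parallel distributions with $\alpha(D_i,D_j)=0$ for $i\neq j$. Then $M$ is
locally the extrinsic product of leaves of the $D_i$.
\end{lemma}

\begin{theorem}[isoparametric rank theorem, {\cite[Section 4.5]{BCO}}]
\label{thm:rank}
If a locally irreducible Euclidean submanifold has a parallel normal field
whose shape operator has constant eigenvalues, not all equal, then it has
constant principal curvatures.
\end{theorem}

\begin{remark}\label{rem:nonparallel}
Under the hypotheses of Theorem~\ref{thm:A}, there is no open set on which
all the $\eta_i$ are parallel. Otherwise Theorem~\ref{thm:rank} would apply
there to the field $\eta_1-\eta_2$. This is our only use of
Theorem~\ref{thm:rank}.
\end{remark}

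\subsection{The Codazzi equation}

The following identities are well known; compare \cite{DO,DT}.

\begin{lemma}\label{lem:codazzi}
For each $i$ there is a section $H_i$ of $E_i^\perp$ such that the following
hold for $Y,Y'\in E_i$ and $Z\in E_j$, $j\neq i$.
\begin{enumerate}[(a)]
\item $\ip{\nabla_YY'}{Z}=\ip{Y}{Y'}\ip{H_i}{Z}$ and
$\nabla^\perp_Z\eta_i=\ip{H_i}{Z}(\eta_i-\eta_j)$.
\item If $\dim E_i\geq2$, then $\nabla^\perp_Y\eta_i=0$.
\item If $W\in E_l$ with $l\neq i,j$, then $\eta_i,\eta_j,\eta_l$ lie on an
affine line wherever $\ip{\nabla_WY}{Z}\neq0$.
\item If $\|\eta_i\|$ is constant, then
$\ip{\eta_i}{\eta_j}=\|\eta_i\|^2<\|\eta_j\|^2$ wherever
$\ip{H_i}{Z}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S(W,Y,Z)$ be the $\nu_0M$-component of $(\nabla_W\alpha)(Y,Z)$. By the
Codazzi equation, $S$ is totally symmetric. Since $\nu_0M$ is parallel,
\eqref{eq:adapted} gives, for $Y\in E_i$ and $Z\in E_j$, with $i=j$ allowed,
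\begin{equation}\label{eq:S}
S(W,Y,Z)=\ip{Y}{Z}\nabla^\perp_W\eta_i+\ip{\nabla_WY}{Z}(\eta_i-\eta_j).
\end{equation}
The equality $S(Z,Y,Y')=S(Y,Y',Z)$ reads
$\ip{Y}{Y'}\nabla^\perp_Z\eta_i=\ip{\nabla_YY'}{Z}(\eta_i-\eta_j)$, which
gives (a). For (b), take a unit $Y'\perp Y$; then
$\nabla^\perp_Y\eta_i=S(Y,Y',Y')=S(Y',Y,Y')=0$. Part (c) follows from
$S(W,Y,Z)=S(Y,W,Z)$, that is, from
\[
\ip{\nabla_WY}{Z}(\eta_i-\eta_j)=\ip{\nabla_YW}{Z}(\eta_l-\eta_j).
\]
In (d), part (a) shows that $\eta_i$ is orthogonal to the non-zero vector
$\eta_j-\eta_i$.
\end{proof}

\subsection{Parallel hypersurfaces}

The next lemma does not involve the lengths of the curvature normals. Its
content is that of \cite[Lemmas 3.1 and 3.2 and Theorem 1.1(5)]{CLO}, and we
include a proof along the same lines.

\begin{lemma}\label{lem:leaves}
Let $X$ be a unit tangent field on $M$ such that $\nabla X$ is symmetric and
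$\alpha(X,X^\perp)=0$. Let $\gamma_x(t)=\phi_t(x)$ be its flow. Then
$X^\perp$ is involutive, and each of its leaves $N$ has the following
properties locally.
\begin{enumerate}[(a)]
\item For small $t$, $\xi^t_x=\gamma_x(t)-x$ is a parallel normal field of
$N$, and $N_{\xi^t}=\phi_t(N)$ is a leaf of $X^\perp$. These leaves fill a
neighborhood of $N$.
\item $\nu_0N=\mathbb RX|_N\oplus(\nu_0M)|_N$. The shape operators of $N$
are $\bar A_X=-\nabla X|_{TN}$ and $\bar A_\xi=A_\xi|_{TN}$ for
$\xi\in\nu M$.
\item $\alpha(X,X)\in\nu_0M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $X$ is the gradient of a function $\tau$. Since $\|X\|=1$, the
$\gamma_x$ are geodesics and $\tau\circ\phi_t=\tau+t$. So $\phi_t$ permutes
the level sets of $\tau$, which are the leaves of $X^\perp$, and the
$\phi_t(N)$ fill a neighborhood of $N$. A $\nabla$-parallel field $Y\perp X$
along $\gamma_x$ has Euclidean derivative $\alpha(X,Y)=0$. Hence the tangent
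space of $\phi_t(N)$ at $\gamma_x(t)$ is the fixed subspace $T_xN$ of
$\mathbb R^m$. Thus $\gamma_x'(t)\perp T_xN$, so $\xi^t$ is normal to $N$.
Moreover $d\xi^t=d\phi_t-\Id$ preserves $T_xN$, so $\xi^t$ is parallel.

(b) For $Y\in TN$ and a section $\xi$ of $\nu M$, the Euclidean derivatives
are $dX(Y)=\nabla_YX\in TN$ and $d\xi(Y)=-A_\xi Y+\nabla^\perp_Y\xi$, with
$A_\xi Y\in TN$. This gives the shape operators. It also shows that $X|_N$
is parallel and that the normal connections of $N$ and $M$ agree on
$(\nu M)|_N$. It remains to extend a local parallel section $\xi$ of
$(\nu M)|_N$ to a parallel normal field of $M$.

Extend $\xi$ by parallel transport along the $\gamma_x$, and extend a
tangent field $Y$ of $N$ so that $[X,Y]=0$. As $X$ is an eigenvector of
every shape operator, the Ricci equation gives
$\nabla^\perp_X\nabla^\perp_Y\xi=R^\perp(X,Y)\xi=0$. Since
$\nabla^\perp_Y\xi$ vanishes on $N$, it vanishes identically.

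(c) By (a), $\alpha(X,X)|_N=\partial_t^2\xi^t|_{t=0}$ is a parallel normal
field of $N$. It is orthogonal to $X$, so it lies in $\nu_0M$ by (b).
\end{proof}

\section{The structure of the eigendistributions}\label{sec:structure}

\noindent\textbf{General assumptions.} In this section $M$ is locally
irreducible, $g\geq2$, and the lengths $a_i=\|\eta_i\|$ are constant.

\begin{definition}
A contractible open set $U\subset M$ is \emph{good}, with index $k$, if
$\nabla^\perp\eta_k$ vanishes at no point of $U$ and every $\eta_j$ with
$a_j>a_k$ is parallel on $U$.
\end{definition}

An open set on which some curvature normal is not parallel contains a good
set. Indeed, let $\eta_k$ be a longest such normal, and take a small ball
around a point where $\nabla^\perp\eta_k\neq0$. Until
Corollary~\ref{cor:everywhere} we work on a good set with index $k$, and we
put $I=\{1,\dots,g\}\setminus\{k\}$. Note that $a_k>0$.

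\subsection{The longest non-parallel curvature normal}

The first lemma is essentially known \cite[Section 4]{DO},
\cite[Lemmas 2.4 and 2.5]{CLO}. Lemma~\ref{lem:codazzi}(d) shortens its
proof.

\begin{lemma}\label{lem:X}
We have $\dim E_k=1$. Let $X$ be a unit section of $E_k$, and put
$\mu_i=\ip{H_i}{X}$. Then, for $i\in I$ and $Y\in E_i$,
\begin{gather}
\nabla_XX=0,\qquad \nabla_YX=-\mu_iY,\qquad \nabla_XY\in E_i,
\label{eq:tangent}\\
\nabla^\perp_Y\eta_k=0,\qquad
\nabla^\perp_X\eta_i=\mu_i(\eta_i-\eta_k).\label{eq:normal}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $\ip{H_k}{Z}\neq0$ on an open set, with $Z\in E_j$. By
Lemma~\ref{lem:codazzi}(d), $\ip{\eta_k}{\eta_j}=a_k^2<a_j^2$ there. Hence
$\eta_j$ is parallel, and
\[
0=Z\ip{\eta_k}{\eta_j}=\ip{H_k}{Z}(a_k^2-a_j^2),
\]
which is absurd. So $H_k=0$. By Lemma~\ref{lem:codazzi}(a), $E_k$ is
autoparallel and $\eta_k$ is parallel along $E_k^\perp$. As $\eta_k$ is not
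parallel, Lemma~\ref{lem:codazzi}(b) forces $\dim E_k=1$. This proves
$\nabla_XX=0$ and, with Lemma~\ref{lem:codazzi}(a), also \eqref{eq:normal}.

In a parallel frame of $\nu_0M$, the field $\eta_k$ is a vector-valued
function whose differential has kernel exactly $X^\perp$. So $X^\perp$ is
involutive, that is, $\ip{\nabla_YX}{Z}=\ip{\nabla_ZX}{Y}$ for
$Y,Z\perp X$. If $Y\in E_i$ and $Z\in E_j$ with $i\neq j$ in $I$, the
symmetry of \eqref{eq:S} gives
\[
\ip{\nabla_YX}{Z}(\eta_k-\eta_j)=\ip{\nabla_ZX}{Y}(\eta_k-\eta_i)
=\ip{\nabla_XY}{Z}(\eta_i-\eta_j).
\]
The first two coefficients are equal and $\eta_i\neq\eta_j$, so all three
vanish. Finally, $\ip{\nabla_YX}{Y'}=-\mu_i\ip{Y}{Y'}$ for $Y'\in E_i$ by
Lemma~\ref{lem:codazzi}(a). This proves \eqref{eq:tangent}.
\end{proof}

\begin{lemma}\label{lem:riccati}
For $i\in I$, the function $c_i=\ip{\eta_i}{\eta_k}$ is constant, and
\begin{equation}\label{eq:riccati}
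X\mu_i=\mu_i^2+c_i.
\end{equation}
Either $c_i=a_i^2>0$, or else $c_i=0$ and $\mu_i\equiv0$.
\end{lemma}

\begin{proof}
Let $Y\in E_i$ be a unit field. By \eqref{eq:tangent},
$[X,Y]=\nabla_XY+\mu_iY$ lies in $E_i$, and so
\[
R(Y,X)X=\nabla_X(\mu_iY)-\mu_i[X,Y]=(X\mu_i-\mu_i^2)Y.
\]
Also $\nabla X$ is symmetric, so $\alpha(X,X)=\eta_k$ by
Lemma~\ref{lem:leaves}(c). The Gauss equation now gives
$\ip{R(Y,X)X}{Y}=\ip{\eta_k}{\alpha(Y,Y)}=c_i$, which is
\eqref{eq:riccati}.

Since $a_i$ is constant, \eqref{eq:normal} yields $\mu_i(a_i^2-c_i)=0$.
Near any point where $c_i\neq a_i^2$ we thus have $\mu_i=0$, and then
$c_i=0$ by \eqref{eq:riccati}. So the continuous function $c_i$ takes
values in $\{0,a_i^2\}$, and it is constant. If $c_i=0<a_i^2$, we have just
seen that $\mu_i=0$. If $a_i=0$, then \eqref{eq:normal} reads
$\mu_i\eta_k=0$, and again $\mu_i=0$.
\end{proof}

\subsection{A sphere and a hyperplane}

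Put $I_0=\{i\in I:c_i=0\}$ and $I_1=I\setminus I_0$. These are the uncoupled
and the coupled indices of \cite{CLO}. If $i\in I_0$, then $\eta_i$ lies on
the hyperplane $\eta_k^\perp$. If $i\in I_1$ or $i=k$, then $\eta_i$ lies
off this hyperplane and on the sphere
\[
\Sigma=\{v\in\nu_0M:\ip{v}{v-\eta_k}=0\},
\]
where all this is understood fibre by fibre. The next lemma is a variant of
\cite[Lemma 3.6]{CLO}.

\begin{lemma}\label{lem:line}
Let $i,j,l\in I$ be distinct. If $\eta_i,\eta_j,\eta_l$ are collinear at
every point of an open set, then $i,j,l\in I_0$.
\end{lemma}

\begin{proof}
Suppose not. Then the line is not contained in $\eta_k^\perp$, so it meets
$\eta_k^\perp$ at most once. It meets $\Sigma$ at most twice. After renaming
the indices we thus have $i,j\in I_1$ and $l\in I_0$. Write
\[
\eta_l=b\,\eta_i+(1-b)\,\eta_j.
\]
The inner product with $\eta_k$ gives $b(a_j^2-a_i^2)=a_j^2>0$, so $b$ is a
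non-zero constant. We differentiate along $X$, using \eqref{eq:normal} and
$\mu_l=0$:
\[
0=b\,\mu_i(\eta_i-\eta_k)+(1-b)\,\mu_j(\eta_j-\eta_k).
\]
The three distinct points $\eta_i,\eta_j,\eta_k$ of $\Sigma$ are not
collinear. Hence $\mu_i=0$ on an open set. But $X\mu_i\geq a_i^2>0$ by
\eqref{eq:riccati}, a contradiction.
\end{proof}

\begin{proposition}\label{prop:split}
The set $I_0$ is empty. Thus $\ip{\eta_i}{\eta_k}=a_i^2$ and $0<a_i<a_k$ for
all $i\in I$. Moreover, for distinct $i,j\in I$,
\begin{equation}\label{eq:split}
\ip{\nabla_WY}{Z}=0\qquad(Y\in E_i,\ Z\in E_j,\ W\in TM).
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{eq:split} for $i\in I_1$. We may take $W\in E_l$ for
some $l$. The case $l=k$ is in \eqref{eq:tangent}. The case
$l\notin\{i,j,k\}$ follows from Lemmas~\ref{lem:codazzi}(c)
and~\ref{lem:line}. In the remaining case write $\{i,j\}=\{l,s\}$. By
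Lemma~\ref{lem:codazzi}(a), it suffices to show that $\ip{H_l}{V}=0$ for
$V\in E_s$. Since $c_l$ is constant and $\nabla^\perp_V\eta_k=0$,
\[
0=V\ip{\eta_l}{\eta_k}=\ip{H_l}{V}(c_l-c_s).
\]
If $\ip{H_l}{V}\neq0$ at some point, then $c_j=c_i>0$, and so $a_j=a_i$.
This contradicts Lemma~\ref{lem:codazzi}(d).

Now let $D=\bigoplus_{j\in I_0}E_j$, and let $Z\in E_j$ with $j\in I_0$. We
have just shown that $\nabla_WZ\perp E_i$ for all $i\in I_1$ and all $W$.
By \eqref{eq:tangent}, also $\ip{\nabla_WZ}{X}=\mu_j\ip{Z}{W}=0$. So $D$ is
parallel. Since $\alpha(D,D^\perp)=0$ and $X\in D^\perp$, Moore's lemma and
local irreducibility give $D=0$.

Hence $I=I_1$, and \eqref{eq:split} holds for all distinct $i,j\in I$.
Finally, $a_k^2-a_i^2=\|\eta_k-\eta_i\|^2>0$ for $i\in I$.
\end{proof}

\begin{corollary}\label{cor:everywhere}
Suppose that there is no open set on which all the curvature normals are
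parallel. Then there is a strictly longest curvature normal $\eta_k$, it is
parallel on no open set, and the conclusions of Lemmas~\ref{lem:X}
and~\ref{lem:riccati} and of Proposition~\ref{prop:split} hold on all
of $M$.
\end{corollary}

\begin{proof}
The union of the good sets is dense. By Proposition~\ref{prop:split}, the
index of any good set is that of the strictly largest of the constants
$a_1,\dots,a_g$. So all good sets have the same index, and the identities
proved on them extend to $M$ by continuity.
\end{proof}

\section{Constant inner products}\label{sec:inner}

\begin{lemma}[cf.\ {\cite[Lemma 4.2]{CLO}}]\label{lem:inner}
In the setting of Section~\ref{sec:structure}, let $i,j\in I$ be distinct.
Then $u=\ip{\eta_i}{\eta_j}$ is not constant along any integral curve of $X$
in the good set.
\end{lemma}

\begin{proof}
Suppose that $u$ is constant along such a curve, and denote derivatives
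along it by primes. The constants $P=u-a_j^2$ and $Q=u-a_i^2$ satisfy
$P+Q=-\|\eta_i-\eta_j\|^2\neq0$. By \eqref{eq:normal} and
Proposition~\ref{prop:split},
\[
0=u'=P\mu_i+Q\mu_j.
\]
By \eqref{eq:riccati}, $\mu_i'>0$ and $\mu_i''=2\mu_i\mu_i'$, and likewise
for $j$. Two differentiations give
\[
P\mu_i'+Q\mu_j'=0,\qquad P\mu_i'\mu_i+Q\mu_j'\mu_j=0.
\]
As $(P,Q)\neq(0,0)$, the determinant $\mu_i'\mu_j'(\mu_j-\mu_i)$ vanishes.
So $\mu_i=\mu_j$, and then $(P+Q)\mu_i\equiv0$. This contradicts
$\mu_i'>0$.
\end{proof}

\begin{corollary}\label{cor:inner}
Let $M$ be locally irreducible, with $\dim M\geq2$. Suppose that all
$\ip{\eta_i}{\eta_j}$ are constant and that some curvature normal is not
parallel. Then $g=2$ and, for a suitable numbering, $E_1$ is an autoparallel
line field and $\ip{\eta_1}{\eta_2}=a_2^2>0$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:codazzi}(b) excludes $g=1$. There is a good set, say with
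index $1$. On it, Lemma~\ref{lem:inner} gives $g=2$, Lemma~\ref{lem:X} gives
$\dim E_1=1$, and Proposition~\ref{prop:split} gives
$\ip{\eta_1}{\eta_2}=a_2^2$ and $0<a_2<a_1$. These statements concern
constants, so they hold on $M$. By Lemma~\ref{lem:codazzi}(d), $H_1=0$ on
$M$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:A}}

By Remark~\ref{rem:nonparallel}, Corollary~\ref{cor:everywhere} applies. It
gives the first assertion and (1). By \eqref{eq:adapted} and
\eqref{eq:tangent}, $X$ satisfies the hypotheses of Lemma~\ref{lem:leaves},
which gives (2)--(5). Part (b) of that lemma also shows that
\begin{equation}\label{eq:tilde}
\bar A_\zeta|_{E_i}=\ip{\zeta}{\tilde\eta_i}\Id
\quad(\zeta\in\nu_0N,\ i\in I),
\qquad\text{where }\ \tilde\eta_i=\eta_i+\mu_iX.
\end{equation}
The $\tilde\eta_i$ are distinct because the $\eta_i$ are. This proves (6)
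and (7). By \eqref{eq:normal}, $\eta_k|_N$ is parallel, and its shape
operator is $a_i^2\Id$ on $E_i$. This is (8).

By \eqref{eq:split}, the distributions $E_i|_N$ are parallel in $N$. They
are invariant under all shape operators of $N$, by \eqref{eq:adapted},
\eqref{eq:tangent} and Lemma~\ref{lem:leaves}(b). So Moore's lemma splits
$N$ locally as the extrinsic product of their leaves $N_i$. The map
$x\mapsto x+a_i^{-2}\eta_k(x)$ is constant on $N_i$. Hence $N_i$ lies on a
sphere, and therefore on a sphere of its affine span $\mathbb A_i$. A
product of spherical submanifolds is spherical, which proves (9).

For (10), place the origin at the centre of a sphere containing $N$. Let
$N'\times N''$ be any extrinsic splitting of a connected open subset of $N$,
and write its points as $x=x'+x''$. Since $\|x'\|^2+\|x''\|^2$ is constant,
so is $\|x'\|$. Thus $x\mapsto x'$ is a normal field. Its differential is
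the orthogonal projection onto $TN'$, so it is parallel. By
\eqref{eq:tilde}, this projection is scalar on each $E_i$, and hence $TN'$
is a sum of some of the $E_i$. It follows that the $N_i$ are locally
irreducible and that $N$ has no other irreducible factors.

Finally, let $\zeta$ be a local parallel normal field of $N_i$ in
$\mathbb A_i$. Taken constant along the other factors, it is a local
parallel normal field of $N$. By \eqref{eq:tilde}, its shape operator on
$TN_i$ is scalar. Normal vectors orthogonal to $\mathbb A_i$ have zero shape
operator. So $TN_i$ is the only eigendistribution of $N_i$, whether it is
viewed in $\mathbb A_i$ or in $\mathbb R^m$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

We have just seen that $N_i$ lies on a sphere of $\mathbb A_i$ and that
$\nu_0N_i\subset\nu_0N$ along $N_i$.

(A) Let $\zeta$ be a local parallel normal field of $N_i$ in $\mathbb A_i$.
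By Theorem~\ref{thm:A}(5), $\nu_0N$ has a parallel frame, so $\zeta$ extends
to a parallel section of $\nu_0N$. By \eqref{eq:tilde},
$d\zeta=-\lambda\,d\vec r$ on all of $N_i$, for some function $\lambda$.
Then $d\lambda\wedge d\vec r=0$, and $\lambda$ is constant because
$\dim N_i\geq2$. So $\zeta+\lambda\vec r$ is a constant vector, tangent to
$\mathbb A_i$ and everywhere normal to $N_i$. As $N_i$ spans $\mathbb A_i$,
this vector is zero. Hence $\nu_0N_i=\mathbb R\vec r$. The curvature normal
is $-\vec r/\|\vec r\|^2$, since the shape operator of $\vec r$ is $-\Id$.

(B) We argue as in \cite[Remark 3.13]{CLO}. The normal bundle of a curve is
flat, so the curvature vector of $N_i$ lies in $\nu_0N$. By
\eqref{eq:tilde}, it equals $\tilde\eta_i$. Along $N_i$ write $X=X'+X''$,
with $X'$ tangent and $X''$ orthogonal to $\mathbb A_i$. The derivative of
$X$ along $N_i$ is tangent to $N_i$, so $X''$ is constant. Therefore
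$\zeta=(X',\|X''\|)$ is a unit parallel normal field of $N_i$ in
$\mathbb A_i\times\mathbb R$, and
$\ip{\tilde\eta_i}{\zeta}=\ip{\tilde\eta_i}{X}=\mu_i$. The component of
$\tilde\eta_i$ orthogonal to $\zeta$ has squared length
$\|\tilde\eta_i\|^2-\mu_i^2=a_i^2$, a constant. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

Suppose that $g=1$. Then $\eta_1$ is parallel by Lemma~\ref{lem:codazzi}(b).
As the rank is at least $2$, there is a non-zero parallel normal field
orthogonal to $\eta_1$. It is constant in $\mathbb R^m$, contrary to
fullness. So $g\geq2$, and the theorem follows from
Remark~\ref{rem:nonparallel} and Corollary~\ref{cor:inner}. \qed

\subsection{Proof of Corollary~\ref{cor:D}}

Algebraic constancy means that the second fundamental forms at any two
points correspond under linear isometries of the tangent and normal spaces.
So $g$ and the multiplicities are constant, and the continuous functions
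$\ip{\eta_i}{\eta_j}$ take finitely many values and are constant too. Since
$\nu M=\nu_0M$ and $M$ is not isoparametric, some curvature normal is not
parallel. Corollary~\ref{cor:inner} gives the first two assertions, and
shows that
\[
\alpha(Y,Z)=\ip{Y}{Z}\,\eta_2+\ip{Y}{X}\ip{Z}{X}\,(\eta_1-\eta_2),
\qquad \eta_1-\eta_2\perp\eta_2,
\]
where $X$ is a unit section of $E_1$. By the Gauss equation, the plane
spanned by orthonormal vectors $Y,Z$ has sectional curvature
$\ip{\alpha(Y,Y)}{\alpha(Z,Z)}-\|\alpha(Y,Z)\|^2=a_2^2>0$. \qed

\end{document}
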